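\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usetikzlibrary{arrows.meta}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ord}{Ord}
\DeclareMathOperator{\inn}{In}
\newcommand{\fail}{\mathsf{fail}}
\newcommand{\NL}{\ensuremath{\mathtt{NL}}}
\newcommand{\PT}{\ensuremath{\mathtt{P}}}
\newcommand{\NP}{\ensuremath{\mathtt{NP}}}
\newcommand{\coNP}{\ensuremath{\mathtt{coNP}}}
\newcommand{\PSPACE}{\ensuremath{\mathtt{PSPACE}}}
\newcommand{\EXPTIME}{\ensuremath{\mathtt{EXPTIME}}}

\title{Short Proofs for Reachability Switching Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fearnley, Gairing, Mnich and Savani proved that reachability switching games are
\NP-complete with one player, and \PSPACE-hard and in \EXPTIME{} with two, whether
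the switching orders are written explicitly or succinctly. We give a shorter proof.
Both lower bounds come from a single game, specified by three switching orders,
with one vertex for each variable, literal and clause of a formula and four more
vertices. We also give short proofs that zero-player games are \NL-hard, and that
succinct zero-player games are \PT-hard and in $\NP\cap\coNP$.
\end{abstract}

\section{Introduction}

A \emph{switching vertex} forwards a token to its successors in a fixed cyclic
order. Dohrau et al.~\cite{DGKMW17} asked whether a token in a graph of such
vertices ever reaches a given target, a problem known as \textsc{Arrival}.
Fearnley et al.~\cite{FGMS21} added vertices at which players choose the next
move. Their main theorem is that the resulting games are \NP-complete with one
player, and \PSPACE-hard and in \EXPTIME{} with two.

\paragraph{Our contribution.}
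We reprove this theorem in full, together with the zero-player bounds in
Table~\ref{tab:summary}. The only outside facts that we use are the completeness
of four textbook problems.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Players & Explicit orders & Succinct orders\\
\midrule
0 & \NL-hard (Thm.~\ref{thm:nl}) & \PT-hard (Thm.~\ref{thm:p})\\
  & in $\NP\cap\coNP$ (Thm.~\ref{thm:conp}) & in $\NP\cap\coNP$ (Thm.~\ref{thm:conp})\\
\midrule
1 & \NP-complete (Thms.~\ref{thm:np}, \ref{thm:nphard})
  & \NP-complete (Thms.~\ref{thm:np}, \ref{thm:nphard})\\
\midrule
2 & \PSPACE-hard (Thm.~\ref{thm:pspace}) & \PSPACE-hard (Thm.~\ref{thm:pspace})\\
  & in \EXPTIME{} (Thm.~\ref{thm:exp}) & in \EXPTIME{} (Thm.~\ref{thm:exp})\\
\bottomrule
\end{tabular}
\caption{The bounds from~\cite{FGMS21} that are reproved here.}
\label{tab:summary}
\end{table}

The main simplification is in the lower bounds. The original \NP-hardness proof
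starts from formulas with bounded variable occurrences. It combines control,
variable and clause gadgets, each containing counters, and it needs a final phase
to check that the player's repeated choices for a variable agree. A second
construction gives \PSPACE-hardness. We replace both by one game, built from an
arbitrary CNF formula, whose switching orders are
\[
\ord(s)=d_1\cdots d_n\;h\;\fail,\qquad
\ord(h)=c_1\cdots c_m\;t,\qquad
\ord(\ell)=s\;h^m .
\]
Here $d_i$ is a variable, $c_j$ is a clause and $\ell$ is a literal. Each variable
is set once, so there is no consistency to check. The reachability player tests
all the clauses alone, which gives \NP-hardness. Handing the universal variables
to the opponent gives \PSPACE-hardness with no further construction.

Our upper bounds use known ideas. For containment in \NP, one count of visits
replaces the induction over modified games in~\cite{FGMS21}. In the zero-player
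case, we remove the step counter from their \NL-hardness proof, and we remove the
layering and fan-out conditions from their \PT-hardness proof. Their paper also has
results on memory requirements and on the classes $\mathtt{UEOPL}$ and
$\mathtt{CLS}$, which are separate from the main theorem and are not treated here.

\paragraph{Related work.}
The closest later work is by Ani, Demaine, Hendrickson and Lynch~\cite{ADHL20},
who reprove the one- and two-player bounds in a gadget framework, with hardness
already for switches with two exits. Their \NP-hardness reduction gives each
variable a fork into two chains of switches, with a switch for each occurrence of
a literal, and they treat \PSPACE-hardness separately. Our game needs neither the
chains nor a second reduction. It also yields hardness for switches with two exits
(Remark~\ref{rem:binary}).

Two ingredients of our game come from~\cite{FGMS21}. Their \PSPACE-hardness proof
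records a true literal by spending the first exit of a switch, and their
\NP-hardness proof uses a switch as a scheduler. Our addition is to let all
literals share the same two schedulers, so that a literal can be tested any number
of times without being copied.

Our \NP{} certificate is the controlled switching flow of~\cite{FGMS21}, with its
balance equations relaxed to inequalities. We present it by lists of exits, like
the stacks of Diaconis and Fulton~\cite{DF91}. The counting argument for it, and
the use of vertices that cannot reach the target, follow Dohrau et
al.~\cite{DGKMW17}. The \PT-hardness proof keeps the control vertex and the
exponentially large signals of~\cite{FGMS21}, but weights the gates along a
topological order, as Goldschlager, Shaw and Staples~\cite{GSS82} did for maximum
flow.

Stronger results are now known for explicit zero-player games.
Manuell~\cite{Man21} proved $\mathtt{PL}$- and $\mathtt{CC}$-hardness, and a recent
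preprint of Fan and Kim~\cite{FK26} gives a polynomial-time algorithm.
Webster~\cite{Web22} extends the games with random vertices. We use none of these
results.

\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} defines the games. Sections~\ref{sec:one}
and~\ref{sec:two} prove the main theorem, for one and two players respectively.
Section~\ref{sec:zero} covers zero-player games, and Section~\ref{sec:further}
discusses what remains open.

\section{Preliminaries}
\label{sec:prelim}

A \emph{reachability switching game} (RSG) is played on a finite directed graph
with a source $s$ and a target $t$. Each vertex belongs to the \emph{reachability
player}, belongs to the \emph{safety player}, or is a \emph{switching vertex}. A
switching vertex $v$ has an \emph{order} $\ord(v)$, which is a finite word over its
out-neighbours.

A token starts at $s$. At a player's vertex, that player moves it along an edge of
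their choice, knowing the whole history. The $k$th departure from a switching
vertex $v$ goes to the $k$th letter of $\ord(v)\ord(v)\cdots$. The play stops at
$t$ or at a \emph{dead end}, which is a vertex without outgoing edges. The
reachability player wins the play if it reaches $t$. To \emph{solve} the game is to
decide whether that player has a strategy that always wins.

In a \emph{one-player} game the safety player has no vertices, and in a
\emph{zero-player} game neither player has any. Deleting edges that can never be
used, we assume that $t$ has no outgoing edges and that the out-neighbours of a
switching vertex are exactly the letters of its order. A switching vertex with an
empty order is thus a dead end.

\paragraph{The representation of the switching order.}
We write $u^k$ for $k$ copies of $u$. An \emph{explicit} game spells out each order.
A \emph{succinct} game gives it as $u_1^{k_1}\cdots u_p^{k_p}$, with the exponents
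in binary. Explicit games are a special case of succinct ones. It therefore
suffices to prove upper bounds for succinct games and lower bounds for explicit
games.

A \emph{state} consists of the position of the token and the current position in
every order. If the input has $N$ bits, then there are at most $N$ vertices and
each order has length at most $2^N$. So the number of states is at most
\[
K=N\cdot 2^{N^2}.
\]

\section{One-player reachability switching games}
\label{sec:one}

\subsection{Containment in \NP}

An \emph{itinerary} gives every vertex $v$ a finite list $L_v$ of out-neighbours,
repetitions allowed, where $L_v$ must be a prefix of $\ord(v)\ord(v)\cdots$ if $v$
is a switching vertex. Let $\inn(v)$ be the number of entries equal to $v$ in all
the lists together, plus one if $v=s$. The itinerary is \emph{sufficient} if
\begin{equation}
\label{eq:suff}
\inn(v)\le |L_v|\qquad\text{for every } v\ne t.
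\end{equation}

\begin{lem}
\label{lem:itinerary}
If a one-player RSG has a sufficient itinerary, then the reachability player wins.
If the reachability player wins, then there is a sufficient itinerary with fewer
than $K$ entries.
\end{lem}

\begin{proof}
Given a sufficient itinerary, always move the token to the first unused entry in
the list of its current vertex. These moves are legal. The lists are finite, so the
token eventually stands at a vertex $v$ whose list is used up. This is visit number
$|L_v|+1$ to $v$. Every visit, except the start at $s$, has used its own entry
equal to $v$. Hence $|L_v|+1\le\inn(v)$, and \eqref{eq:suff} forces $v=t$.

Conversely, take a shortest winning play. It repeats no state, since the part
between two repetitions could be cut out, so it has fewer than $K$ moves. Let $L_v$
list the destinations of its successive departures from $v$. Every visit to a
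vertex $v\ne t$ is followed by a departure, so \eqref{eq:suff} holds.
\end{proof}

\begin{thm}
\label{thm:np}
Solving explicit or succinct one-player RSGs is in \NP.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:itinerary}, it suffices to guess an itinerary with fewer than $K$
entries and check \eqref{eq:suff}. For this we only need to know how often each
letter occurs in each list. At the player's vertices, guess these numbers. At a
switching vertex $v$ that is not a dead end, guess $|L_v|$ and divide it by
$|\ord(v)|$. The list consists of full copies of $\ord(v)$, counted by the
quotient, and a prefix whose length is the remainder. One pass over the runs of
$\ord(v)$ now counts its letters. All numbers have $O(N^2)$ bits, so this takes
polynomial time.
\end{proof}

\subsection{\NP-hardness}
\label{sec:nphard}

We reduce from satisfiability of CNF formulas, which is \NP-complete~\cite{Coo71}.
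Let $\phi=C_1\land\dots\land C_m$ be a CNF formula over $x_1,\dots,x_n$.

\paragraph{Overview.}
The vertex $s$ asks for the value of each variable, and then the vertex $h$ asks
for a true literal in each clause. A literal answers by returning the token to $s$
on its first visit and to $h$ on later visits. Once $h$ has taken over, a return to
$s$ loses the game.

\paragraph{The construction.}
The game $G_\phi$, shown in Figure~\ref{fig:game}, has source $s$, target $t$ and a
dead end $\fail$. The reachability player owns
\begin{itemize}
\item a vertex $d_i$ for each variable, with edges to the literals $x_i$ and
$\lnot x_i$, and
\item a vertex $c_j$ for each clause, with edges to the literals of $C_j$.
\end{itemize}
The switching vertices are $s$, $h$ and the $2n$ literals $\ell$, with orders
\[
\ord(s)=d_1\cdots d_n\;h\;\fail,\qquad
\ord(h)=c_1\cdots c_m\;t,\qquad
\ord(\ell)=s\;h^m .
\]
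This is an explicit game with $3n+m+4$ vertices, and it can be written down in
polynomial time.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=Latex,
  sw/.style={draw,circle,minimum size=9mm},
  pl/.style={draw,rectangle,minimum size=9mm}]
\node[sw] (s) at (0,0) {$s$};
\node[sw] (h) at (7,0) {$h$};
\node[pl] (d) at (0,2.4) {$d_i$};
\node[pl] (c) at (7,2.4) {$c_j$};
\node[sw] (l) at (3.5,2.4) {$\ell$};
\node (f) at (-2.6,0) {$\fail$};
\node (t) at (9.5,0) {$t$};
\path[->,font=\small]
 (s) edge node[left] {$i$} (d)
 (s) edge node[below] {$n+1$} (h)
 (s) edge node[below] {$n+2$} (f)
 (h) edge node[right] {$j$} (c)
 (h) edge node[below] {$m+1$} (t)
 (d) edge node[above] {$\ell\in\{x_i,\lnot x_i\}$} (l)
 (c) edge node[above] {$\ell\in C_j$} (l)
 (l) edge node[below,sloped] {$1$} (s)
 (l) edge node[below,sloped] {$2,\dots,m+1$} (h);
\end{tikzpicture}
\caption{The game $G_\phi$, with one vertex of each kind. Circles are switching
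vertices, and their edges are labelled by positions in the order.}
\label{fig:game}
\end{figure}

\paragraph{Correctness.}
The next lemma does not depend on who moves at the vertices $d_i$.

\begin{lem}
\label{lem:formula}
Every play of $G_\phi$ begins
\[
s,\,d_1,\,\ell_1,\quad s,\,d_2,\,\ell_2,\quad\dots,\quad
s,\,d_n,\,\ell_n,\quad s,\,h,
\]
where $\ell_i\in\{x_i,\lnot x_i\}$ is the choice made at $d_i$. From there, the
reachability player can win if and only if the assignment that makes
$\ell_1,\dots,\ell_n$ true satisfies $\phi$.
\end{lem}

\begin{proof}
The first $n+1$ exits of $s$ are $d_1,\dots,d_n,h$, and the first exit of every
literal is $s$. This gives the stated beginning. After it, the next exit of $s$ is
$\fail$, and exactly the true literals have spent their first exit.

Now $h$ sends the token to $c_1,c_2,\dots$ in turn, and at $c_j$ the reachability
player picks a literal of $C_j$. A false literal sends the token to $s$, and so to
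$\fail$. A true literal returns it to $h$, because it has $m$ exits to $h$ and there
are at most $m$ picks. So the play gets to the last exit $t$ of $h$ exactly when a
true literal is picked in every clause. The player can arrange this if and only if
$\phi$ is satisfied.
\end{proof}

With the reachability player choosing all of $\ell_1,\dots,\ell_n$, the game is won
exactly when $\phi$ is satisfiable. This proves the lower bound.

\begin{thm}
\label{thm:nphard}
Solving explicit or succinct one-player RSGs is \NP-hard.
\end{thm}

\section{Two-player reachability switching games}
\label{sec:two}

\subsection{Containment in \EXPTIME}

As observed in~\cite{FGMS21}, an RSG is an ordinary reachability game on its
states, so the usual backward induction applies.

\begin{thm}
\label{thm:exp}
Solving explicit or succinct RSGs is in \EXPTIME.
\end{thm}

\begin{proof}
Mark the states at $t$, and apply the following rules for as long as they mark
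something new. Mark a state at a safety vertex if it has successors and all of them
are marked. Mark any other state if it has a marked successor. This takes time
polynomial in $K$. From a marked state not at $t$, the reachability player can
force a move to a state that was marked earlier, and so can force the token to $t$.
From an unmarked state, the safety player can keep the play among unmarked states.
So the reachability player wins exactly when the initial state is marked.
\end{proof}

\subsection{\PSPACE-hardness}

It is \PSPACE-complete to decide the truth of $\Phi=Q_1x_1\cdots Q_nx_n\,\phi$,
where each $Q_i$ is $\exists$ or $\forall$ and $\phi$ is in CNF~\cite{SM73}.

\begin{thm}
\label{thm:pspace}
Solving explicit or succinct RSGs is \PSPACE-hard.
\end{thm}

\begin{proof}
Take $G_\phi$ and give $d_i$ to the safety player whenever $Q_i=\forall$. By
Lemma~\ref{lem:formula}, the players set $x_1,\dots,x_n$ in this order, with the
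reachability player setting the existential variables, and that player can then win
exactly when $\phi$ is satisfied. So the reachability player has a winning strategy
if and only if $\Phi$ is true.
\end{proof}

\begin{rem}
\label{rem:binary}
Long orders are not essential to Theorems~\ref{thm:nphard} and~\ref{thm:pspace}. No
order in $G_\phi$ ever wraps around, so we may pad each one to the next power of
two, say $2^k$. A complete binary tree of two-exit switches with $2^k$ exits uses
each exit once in its first $2^k$ traversals, in a fixed sequence. Attaching the
letters of the order in that sequence gives an equivalent game whose orders have
length two. This replacement is standard; see~\cite{Man21,Web22}.
\end{rem}

\section{Zero-player reachability switching games}
\label{sec:zero}

\subsection{Explicit zero-player games}

Let $D$ be the set of vertices that have no path to $t$.

\begin{lem}
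\label{lem:dead}
The play of a zero-player RSG reaches $t$ if and only if it never visits $D$.
\end{lem}

\begin{proof}
A play that visits $D$ cannot reach $t$. Conversely, suppose that the play misses
$t$. If it is finite, then it ends at a dead end in $D$. Otherwise, consider the
nonempty set of vertices that it visits infinitely often. Each of them uses all of
its edges infinitely often, so no edge leaves this set. The set does not contain
$t$, and hence it lies in $D$.
\end{proof}

\begin{thm}
\label{thm:nl}
Solving explicit zero-player RSGs is \NL-hard under logspace reductions.
\end{thm}

\begin{proof}
Deciding whether a directed graph has a path from $s$ to $t$ is
\NL-complete~\cite{Jon75}. Given such a graph, let the order at each $v\ne t$ list
the out-neighbours of $v$, followed by $s$. This takes logarithmic space. If there
was no path from $s$ to $t$, then the new edges into $s$ create none, and $s\in D$.
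If there was one, then $D$ is empty. Now apply Lemma~\ref{lem:dead}.
\end{proof}

\subsection{Succinct games}

\begin{thm}
\label{thm:conp}
Solving explicit or succinct zero-player RSGs is in $\NP\cap\coNP$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:np} gives containment in \NP. For the complement, add a new target
$t'$, leave $t$ as a dead end, and set $\ord(v)=t'$ for every $v\in D$. The new play
reaches $t'$ exactly when the old play visits $D$. By Lemma~\ref{lem:dead}, this is
exactly when the old play misses $t$. So the complement is in \NP{} too.
\end{proof}

For the lower bound we use the problem of evaluating a monotone circuit with gates
$1,\dots,r$ in topological order and output gate $r$. It is \PT-complete under
logspace reductions~\cite{Gol77}.

\paragraph{Boolean gates.}
Gate $i$ has a set $P_i\subseteq\{1,\dots,i-1\}$ of at most two inputs. Let $a_i$ be
the number of true gates in $P_i$. Then gate $i$ is true exactly when
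$a_i\ge\theta_i$, where $\theta_i=|P_i|$ for an AND-gate and $\theta_i=1$ for an
OR-gate. The constants true and false have $P_i=\emptyset$, with $\theta_i=0$ and
$\theta_i=1$ respectively.

The game has a source $s$, a target $t$, a dead end $\fail$, and a vertex $g_i$ for
each gate. Put $w_i=2^{r-i}$. Let $B_r=t$, and for $i<r$ let $B_i$ be the
concatenation of the words $g_k^{w_k}$ over all $k$ with $i\in P_k$. Since
$\sum_{k>i}w_k<w_i$, we have $|B_i|\le w_i$ for every $i$. The orders are
\[
\ord(s)=g_1^{w_1}\cdots g_r^{w_r}\;\fail,\qquad
\ord(g_i)=s^{\theta_iw_i}\;B_i\;s^{3w_i}.
\]

\begin{lem}
\label{lem:circuit}
The play reaches $t$ if and only if gate $r$ is true.
\end{lem}

\begin{proof}
Every cycle passes through $s$, whose last exit is $\fail$. So the play ends at $t$
or at $\fail$. We show by induction on $i$ that
\begin{enumerate}
\item[(a)] each entry of $B_i$ is used at most once, and none is used if gate $i$ is
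false;
\item[(b)] if gate $i$ is true and the play ends at $\fail$, then every entry of
$B_i$ is used.
\end{enumerate}
By the induction hypothesis, $g_i$ receives the token at most $w_i$ times from $s$,
at most $w_i$ times from each true input, and never from elsewhere. If the play ends
at $\fail$, these bounds are attained. Thus $g_i$ is left at most
$(1+a_i)w_i\le 3w_i$ times, and its order does not wrap around. If gate $i$ is
false, then $1+a_i\le\theta_i$, so the order never gets to $B_i$. This proves~(a).
Under the assumptions of~(b), $g_i$ is left $(1+a_i)w_i\ge\theta_iw_i+|B_i|$ times,
which proves~(b).

The only exit to $t$ is $B_r$. If gate $r$ is false, then by~(a) the play misses $t$.
If it is true, then by~(b) the play cannot end at $\fail$.
\end{proof}

Every exponent in the construction is $0$, $1$, $2$ or $3$ times a power of two, so
the succinct description can be produced in logarithmic space.

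\begin{thm}
\label{thm:p}
Solving succinct zero-player RSGs is \PT-hard under logspace reductions.
\end{thm}

\section{Further work}
\label{sec:further}

To our knowledge, the gap between \PSPACE{} and \EXPTIME{} for two-player games is
still open. Every play of $G_\phi$ has $O(n+m)$ moves, and games whose plays have
polynomial length can be solved in polynomial space by searching the game tree. So,
unless $\PSPACE=\EXPTIME$, a proof of \EXPTIME-hardness will need games with much
longer plays.

\end{document}
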